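# The Exact Diameter of Adaptive Robust Confidence Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence sets for the mean of $N(\theta,I_d)$ under Huber contamination, when only an upper bound $\bar\epsilon<1/2$ on the contamination proportion $\epsilon$ is known. Diakonikolas, Gao, Kane and Luo found the optimal diameter up to a constant factor, and its computational cost up to a constant factor in the exponent. We determine these constants and extend the tradeoff to subexponential time. With $d^a$ samples and time $d^{O(d^b)}$, we achieve an explicit diameter $D_k(\epsilon)$, where $k=\lfloor (a-b)/(1-b)\rfloor$, whenever this ratio is not an integer. For every $\epsilon\le\bar\epsilon$, this value is exactly optimal in a matrix-valued strengthening of the Statistical Query (SQ) model, which contains our algorithm. We also find the sharp information-theoretic constant.

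## 1 Introduction

Let
$$X_1,\dots,X_n\overset{iid}{\sim}(1-\epsilon)N(\theta,I_d)+\epsilon Q,$$
where $Q$ is arbitrary and $\epsilon\le\bar\epsilon$ is unknown. An adaptive confidence set must cover $\theta$ whenever $\epsilon\le\bar\epsilon$, and should be small when $\epsilon$ is small.

Diakonikolas, Gao, Kane and Luo [DGKL26] studied this problem for $\bar\epsilon=0.05$. They showed that the optimal diameter has order $1/\sqrt{\log(n/d)}+1/\sqrt{\log(1/\epsilon)}$. Their efficient algorithm, given $n=d^a$ samples, pays an additional $O(a^{-1/2})$. They also showed that diameter $O(a^{-1/2})$ requires SQ tolerance $d^{-\Omega(a)}$ or $2^{d^{\Omega(1)}}$ queries. Their sample bounds for a given diameter thus agree only up to a constant power, and they do not describe what more running time can achieve.

We give the exact tradeoff. Let $Z\sim N(0,1)$, and let $\phi_\mu$ be the density of $N(\mu,1)$. Define
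$$\lambda_k(r)=\max_{q\in\mathcal Q_k}\mathbb E\,q(Z+r)^2,\qquad \mathcal Q_k=\{q:\deg q\le k,\ \mathbb E\,q(Z)^2=1\}.$$
This is the top eigenvalue of an explicit matrix of order $k+1$. Let $D_k(\epsilon)=D_k(\epsilon,\bar\epsilon)$ be the maximum of
$$\sqrt{(\mu_1-\mu_2)^2+(r_1+r_2)^2}$$
over $\mu_1,\mu_2\in\mathbb R$ and $r_1,r_2\ge0$ subject to
$$\int_{\mathbb R}\max\big\{(1-\epsilon)\phi_0,\ (1-\bar\epsilon)\lambda_k(r_1)\phi_{\mu_1},\ (1-\bar\epsilon)\lambda_k(r_2)\phi_{\mu_2}\big\}\le1. \tag{1}$$

**Theorem 1.** *Fix $0<\bar\epsilon<1/2$, $\epsilon\in[0,\bar\epsilon]$, $\alpha\in(0,1/4]$, $a>1$ and $0\le b<1$. Suppose that $(a-b)/(1-b)$ is not an integer, and let $k$ be its integer part. As $d\to\infty$:*

1. *An algorithm that does not know $\epsilon$, with $d^a$ samples and time $d^{O(d^b)}$, outputs a $(1-\alpha)$-level adaptive confidence set of diameter at most $D_k(\epsilon)+o(1)$.*
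2. *In the matrix query model of Section 3.1, with tolerance $d^{-(a-b)/2}$ and size $d^{Cd^b}$ for any large enough constant $C$, the optimal diameter is $D_k(\epsilon)+o(1)$.*

The parameters in part 2 correspond to the sample size and running time in part 1.

In polynomial time, the optimal diameter is therefore a step function of $a$, constant for $k<a<k+1$. On clean data with $1<a<2$, for example, it equals $2\bar\epsilon/\sqrt{1-\bar\epsilon}$. For large $k$ and small $\epsilon$,
$$D_k(\epsilon)\sim\frac{2L}{\min\{2\sqrt k,\sqrt{2\log(1/\epsilon)}\}},\qquad L=\log\frac1{1-\bar\epsilon}. \tag{2}$$
Theorem 5 attains (2) when $k$ and $1/\epsilon$ grow with $d$. Its sample size depends on $\alpha$ through $\log(1/\alpha)$, where the algorithm of [DGKL26] needs $\alpha^{-4}$. By (2), reaching the statistically optimal diameter in polynomial time costs $d^{(1/2+o(1))\log(1/\epsilon)}$ samples.

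As in [DGKL26], the computational lower bound concerns a query model and is not a hardness theorem for all algorithms. We do not determine the diameter exactly at the jumps.

### 1.1 Related Work

**Adaptive confidence sets.** Luo and Gao [LG24] found the optimal rate in dimension one. The multivariate problem, and its connection with non-Gaussian component analysis (NGCA), come from [DGKL26].

**Robust estimation.** Filtering until few suspicious directions remain, and treating those by brute force, goes back to [DKKLMS18]. Versions with Hermite tensors appear in [CCKL25, DKP26]. We follow this plan, but must preserve both the exact constant and the exact sample exponent.

**Statistical–computational tradeoffs.** SQ lower bounds for NGCA, and the use of Gaussian quadrature in them, are due to [DKS17]. Our high-moment calculation is a matrix version of one in [DKRS23]. Trading samples for time through symmetric tensor powers is known for random constraint satisfaction and tensor PCA [RRS17, WEM19, Has20]. A related tradeoff for certifying Euclidean sections is in [GHR24].

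### 1.2 Paper Organization

Section 2 treats the information-theoretic limit, Section 3 the computational lower bound, and Section 4 the algorithms. The proofs are in the Appendix.

### 1.3 Notation

Write $N_\theta=N(\theta,I_d)$, $Pg=\int g\,dP$, and $\bar\Phi(s)=\mathbb P(Z>s)$. The empirical measure is $P_n$. A *slab* is a set $\{x:v^\top x\in I\}$, where $I$ is an interval, possibly unbounded. The projection onto $V$ is $\Pi_V$. Matrices carry the operator norm and tensors the Frobenius norm.

The orthonormal Hermite polynomials are $h_i$. They satisfy Cramér's inequality $h_i(x)^2\le1.2\,e^{x^2/2}$. The symmetric tensor $H_i(x)$ is defined by $\langle H_i(x),u^{\otimes i}\rangle=h_i(u^\top x)$ for unit $u$. Running times count real arithmetic operations.

## 2 Information-Theoretic Limit

### 2.1 Problem Setup

Fix $\bar\epsilon\in(0,1/2)$, and let $\mathcal P_{\epsilon,\theta}$ be the set of distributions $P\ge(1-\epsilon)N_\theta$. A confidence set is *honest* if it contains $\theta$ with probability at least $1-\alpha$, for all $\theta$ and all $P\in\mathcal P_{\bar\epsilon,\theta}$. It has *diameter at most $r$ at level $\epsilon$* if this bound holds with probability at least $1-\alpha$, for all $\theta$ and all $P\in\mathcal P_{\epsilon,\theta}$.

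Let $r_\alpha(\epsilon)$ be the infimum of such $r$ over honest sets, and put $\nu=(d+\log(1/\alpha))/n$.

### 2.2 The Limiting Diameter

For $k\geq1$, let $\xi_k=\max_{q\in\mathcal Q_k}\mathbb E[Zq(Z)^2]$. This is the largest zero of $h_{k+1}$, so $1\le\xi_k\le2\sqrt k$ and $\xi_k\sim2\sqrt k$ [Sze39, Chapter 6].

**Lemma 1.** *On $[0,\infty)$, the function $\lambda_k$ is convex and increasing, and*
$$\max\{1+\xi_kr,\ e^{\xi_kr-r^2/2}\}\le\lambda_k(r)\le e^{\xi_kr}.$$
*Every polynomial $p$ on $\mathbb R^d$ of degree at most $k$ satisfies $N_\theta p^2\le\lambda_k(\|\theta\|)\,N_0p^2$.*

Define $\rho_k$ by $\lambda_k(\rho_k)=e^L$, so that $L/\xi_k\le\rho_k\le1$. For instance, $\rho_1=\bar\epsilon/\sqrt{1-\bar\epsilon}$. Let $D_\infty(\epsilon)$ be the maximum defining $D_k(\epsilon)$, restricted to $r_1=r_2=0$.

Constraint (1) implies $r_i\le\rho_k$ and $2(1-\bar\epsilon)\mathbb P(Z\le|\mu_i|/2)\le1$. Its feasible set is therefore compact, and for $1\le k\le\infty$,
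$$D_k(\epsilon+\eta,\bar\epsilon+\eta)\to D_k(\epsilon,\bar\epsilon)\quad\text{as }\eta\downarrow0. \tag{3}$$

**Proposition 1.** *We have $D_k(0)=2\rho_k$ and $D_k(\epsilon)\ge\max\{2\rho_k,D_\infty(\epsilon)\}$. Formula (2) holds as $k\to\infty$ and $\epsilon\to0$, including when $k=\infty$.*

### 2.3 Sharp Upper and Lower Bounds

**Theorem 2.** *Let $\alpha<0.05$, possibly varying with $n$ and $d$. If $\epsilon$ is fixed and $\nu\to0$, then $r_\alpha(\epsilon)\to D_\infty(\epsilon)$. If $\epsilon+\nu\to0$, then*
$$r_\alpha(\epsilon)\sim\frac{2L}{\sqrt{2\log(1/(\epsilon+\nu))}}.$$

This supplies the leading constant in Theorems 1 and 2 of [DGKL26].

## 3 Computational Lower Bounds

### 3.1 Matrix Statistical Queries

Scalar SQ algorithms can need polynomially more samples than spectral algorithms [DH21]. Since we seek exact exponents, we allow a more powerful oracle.

**Definition 1.** A *matrix query* of order $N$ is a map $F$ from $\mathbb R^d$ to symmetric $N\times N$ matrices, with $0\preceq F(x)\preceq I$. An oracle of tolerance $\tau$ returns any symmetric matrix within distance $\tau^2+\tau\sqrt{\|PF\|}$ of $PF$. An adaptive, possibly randomized algorithm has *size* $S$ if the orders of its queries sum to at most $S$. Its guarantees must hold for every valid oracle.

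This is a matrix form of the VSTAT oracle of [FGRVX17]. Queries of order one simulate the STAT oracle of tolerance $4\tau$, so our lower bound also holds in the model of [DGKL26].

By the matrix Bernstein inequality, $O(\tau^{-2}\log S)$ samples answer any fixed list of queries of size $S$. This is the correspondence used in Theorem 1.

Finitely many queries cannot locate an unbounded parameter. In this model we therefore assume $\|\theta\|\le R_0$, where $R_0=R_0(\bar\epsilon)$ is a sufficiently large constant. The restriction only strengthens the lower bound, and the algorithms that use samples do not need it.

### 3.2 Lower Bound for the Diameter

**Theorem 3.** *For every $\eta\in(0,1)$ there is $C=C(\bar\epsilon,\eta)$ with the following property. Let $k\ge1$, $d,S\ge2$, $\epsilon\le\bar\epsilon$, and*
$$\tau\ge\Big(\frac{Ck\log S}{d}\Big)^{(k+1)/2}.$$
*For some $P_0\in\mathcal P_{\epsilon,0}$, every honest algorithm of size $S$ and tolerance $\tau$, given exact answers from $P_0$, outputs a set of diameter at least $(1-\eta)D_k(\epsilon)$ with probability at least $0.9-2\alpha$.*

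### 3.3 Reduction from NGCA

The hard instance spends its contamination in two ways. The shifts $\mu_i$ lie in a known direction and are concealed by the actual outliers. The shifts $r_i$ lie in a random direction and are concealed by matching moments. The next lemma shows that the second kind costs a factor $\lambda_k(r_i)$.

**Lemma 2.** *For $\eta\in(0,1)$ there is $C_1=C_1(\bar\epsilon,\eta)$ such that the following holds for all $k\ge1$ and $r\in[0,\rho_k]$. With $r'=(r-\eta\rho_k)_+$, there is a density $A\ge\phi_{r'}/\lambda_k(r)$ that matches the first $2k+1$ moments of $\phi_0$ and has $\chi^2(A,\phi_0)\le C_1^k$.*

## 4 A Damped-Moment Algorithm

### 4.1 Population-Level Analysis

Assume for now that $\|\theta\|\le R_0$. A shift in direction $u$ inflates the mean of $q(u^\top x)^2$ for a suitable $q\in\mathcal Q_k$. We search for such directions with a convex relaxation.

Fix an integer $1\le m\le d$. A *pseudo-expectation* $\tilde{\mathbb E}$ on the unit sphere of a subspace is a linear functional on polynomials in $u$, over that subspace, of degree at most $2(m+2k)$. It sends $1$ to $1$, is nonnegative on squares, and vanishes on multiples of $\|u\|^2-1$. For $q\in\mathcal Q_k$, define the *damped score*
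$$f_{q,\tilde{\mathbb E}}(x)=\mathbf 1\{0<\|x\|^2\le4d\}\ \tilde{\mathbb E}\Big[q(u^\top x)^2\Big(1-\frac{(u^\top x)^2}{\|x\|^2}\Big)^m\Big].$$
If $m\ll d$, the damping hardly changes the score for a fixed direction $u$. However, it lowers the largest possible score from order $d^k$ to order $(d/m)^k$.

**Lemma 3.** *There are positive semidefinite matrices $M(x)$, of order $N\le(k+1)d^{m+k}$, with*
$$\|M(x)\|\le\Gamma:=5(8d/m)^k,\qquad \|N_\theta M\|\le\lambda_k(\|\theta\|).$$
*Each score has the form $f_{q,\tilde{\mathbb E}}(x)=\operatorname{tr}(WM(x))$, where $W\succeq0$ has trace one and is linear in $\tilde{\mathbb E}$. Moreover, $0\le f_{q,\tilde{\mathbb E}}(x)\le\tilde{\mathbb E}\,q(u^\top x)^2$.*

Fix $k$ and $\eta\in(0,1/2-\bar\epsilon)$, and put $\zeta=\eta/40$. We choose the following, depending only on $k,\bar\epsilon,\eta$.

- Take $T\ge1$ and a finite set $\mathcal Q'\subset\mathcal Q_k$ such that, with $\psi(y)=\min(y,T)$, we have $\max_{q\in\mathcal Q'}\mathbb E\,\psi(q(Z+r)^2)\ge\lambda_k(r)-\zeta$ for all $r\in[0,R_0]$. This is possible by compactness.
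- Put $\omega=\zeta^3/(8T^2)$. Take an integer $R$ with $e^{R_0^2/2}3^k(1+\sqrt{2k})R^{-1/2}\le\omega$.
- Partition $\mathbb R$ into finitely many intervals, called cells, of mass at most $\zeta/\lambda_k(R_0)$ under every $N(\mu,1)$ with $|\mu|\le R_0$.

For a subspace $V$, take a net of unit vectors in $V$ such that every $y\in V$ has $|v^\top y|\ge(1-\zeta)\|y\|$ for some $v$ in the net. Let $\mathcal E(V)$ consist of the slabs $\{v^\top x\in I\}$, with $v$ in the net and $I$ a union of consecutive cells.

**Algorithm 1.** The input is a distribution $P$ and a weight function $w:\mathbb R^d\to[0,1]$.

1. Set $V_1=\operatorname{span}(e_1)$.
2. For $j=1,\dots,R$, consider the functions $g=\mathbf 1_E\,(\psi(f_{q,\tilde{\mathbb E}})-1)$, where $E\in\mathcal E(V_j)$, $q\in\mathcal Q'$, and $\tilde{\mathbb E}$ is on the sphere of $V_j^\perp$. By concave maximization in $\tilde{\mathbb E}$, do one of the following.
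   - Certify that $P[wg]\le2\zeta$ for all such $g$, and go to Step 4 with $V=V_j$.
   - Find $g_j$ with $P[wg_j]>\zeta$. Form $V_{j+1}$ by adding to $V_j$ the eigenvectors of the corresponding matrix $\tilde{\mathbb E}_j[uu^\top]$ with eigenvalue above $1/R$.
3. Put $\bar g=R^{-1}\sum_jg_j$. Replace $w$ by $w\,\mathbf 1\{\bar g\le\zeta/2\}$ and return to Step 1.
4. Using estimates $\hat P(E)$ within $\zeta$ of $P(E)$, output
$$\Big\{\theta':\ \|\theta'\|\le R_0,\ \ (1-\bar\epsilon)\lambda_k(\|\Pi_{V^\perp}\theta'\|)\,N_{\theta'}(E)\le\hat P(E)+8\zeta\ \text{ for all }E\in\mathcal E(V)\Big\}.$$

Always $\dim V_j\le R^2+1$. The output is thus described by boundedly many inequalities in boundedly many variables.

Let $\mathcal G$ be the class of all functions
$$\mathbf 1_E,\qquad \mathbf 1_E\psi(f),\qquad \Big(\frac1R\sum_{j\le R}\mathbf 1_{E_j}(\psi(f_j)-1)\Big)_+,$$
where $E,E_j$ are slabs and $f,f_j$ are damped scores.

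**Proposition 2.** *Let $m\le d/C$ for a large $C=C(k,\bar\epsilon,\eta)$, and let $\epsilon\le\bar\epsilon$. Suppose that a measure $P^{\rm in}\le P$ satisfies*
$$\sup_{g\in\mathcal G}|P^{\rm in}g-(1-\epsilon)N_\theta g|\le\omega, \tag{4}$$
*and that initially $P^{\rm in}(1-w)\le\zeta/T$. Then Algorithm 1 executes Step 3 at most $2T/\zeta$ times. Its output contains $\theta$ and has diameter at most $(1+\eta)D_k(\epsilon+\eta,\bar\epsilon+\eta)$.*

### 4.2 Finite-Sample Algorithm and Theoretical Guarantees

Given samples, we use half of them to compute a pilot estimate (Lemma 5), and translate it to the origin. We then run Algorithm 1 on the empirical measure of the other half, with $w=1$.

**Theorem 4.** *For $k\ge1$ and $\eta\in(0,1/2-\bar\epsilon)$, there is $C=C(k,\bar\epsilon,\eta)$ such that the following holds. If $1\le m\le d/C$ and*
$$n\ge C\big(m(d/m)^k\log d+\log(1/\alpha)\big),$$
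*this procedure is honest and runs in time $C(nd^{m+k})^{O(1)}$. At every level $\epsilon\le\bar\epsilon$, its diameter is at most $(1+\eta)D_k(\epsilon+\eta,\bar\epsilon+\eta)$.*

*The same coverage and diameter are attained in the matrix query model, with size $Cd^{O(m+k)}$ and tolerance $C^{-1}(m/d)^{k/2}$.*

To deduce Theorem 1, note that $k(1-b)<a-b<(k+1)(1-b)$. The first inequality lets us apply Theorem 4 with $m=\lceil d^b\rceil$. We let $\eta\to0$ slowly and use (3). The second inequality lets us apply Theorem 3, where $0.9-2\alpha>\alpha$.

When the diameter is small, a simpler algorithm gives bounds that are uniform in $k$.

**Theorem 5.** *For $\eta>0$ there is $C=C(\bar\epsilon,\eta)$ such that the following holds. Suppose that $k\ge C$, $m\ge1$, $mk\le d/C$, and*
$$n\ge C^k\big(m(d/m)^k\log d+\log(1/\alpha)\big).$$
*An honest confidence ball can be computed in time $(nd^{m+k})^{O(1)}$ whose diameter, at every level $\epsilon\le1/C$, is at most*
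$$\frac{(2+\eta)L}{\min\{2\sqrt k,\sqrt{2\log(1/\epsilon)}\}}.$$

For $m=1$ this runs in time polynomial in $n$. If $k=d^{o(1)}$ and $\alpha$ is fixed, then $k\sim\log n/\log d$ is admissible. Theorem 3 and Proposition 1 show that the constant $2$ cannot then be improved in the query model.

## Appendix A Proofs in Section 2

### A.1 Proof of Lemma 1

Since $h_i'=\sqrt i\,h_{i-1}$, the matrix of the shift $q\mapsto q(\cdot+r)$ in the Hermite basis has entries that are polynomials in $r$ with nonnegative coefficients. For $r\ge0$, the maximum defining $\lambda_k(r)$ can therefore be restricted to $q$ with nonnegative Hermite coefficients. For such $q$, the function $\mathbb E\,q(Z+r)^2$ is a polynomial in $r$ with nonnegative coefficients. This gives convexity and monotonicity.

Gaussian integration by parts gives
$$\frac{d}{dr}\mathbb E\,q(Z+r)^2=\mathbb E[Zq(Z+r)^2]\le\xi_k\,\mathbb E\,q(Z+r)^2,$$
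which proves the upper bound.

Multiplication by $x$ also has a nonnegative matrix. So $\xi_k$ is attained by some $q$ with nonnegative coefficients, and for this $q$ we have $\mathbb E\,q(Z+r)^2\ge1+\xi_kr$. Jensen's inequality under $q^2\phi_0$ gives
$$\mathbb E\,q(Z+r)^2=\mathbb E[q(Z)^2e^{rZ-r^2/2}]\ge e^{\xi_kr-r^2/2}.$$

For the last claim, expand $p$ in Hermite polynomials of the coordinates orthogonal to $\theta$. Apply the definition of $\lambda_k$ to each coefficient. ∎

### A.2 Proof of Proposition 1

The point $\mu_i=0$, $r_i=\rho_k$ is always feasible. If $\epsilon=0$, then (1) forces the last two densities to lie below $\phi_0$, so $\mu_i=0$. This proves the first sentence.

For the lower bound in (2), we have $2\rho_k\ge L/\sqrt k$. Next take $r_i=0$ and $\mu_1=-\mu_2=\mu=(1-\eta)L/\sqrt{2\log(1/\epsilon)}$. The first density in (1) is the largest on $|x|\le x_0:=(L+\log(1-\epsilon))/\mu$. The integral is therefore at most $1-\epsilon+2\bar\Phi(x_0-\mu)$, which is at most $1$ for small $\epsilon$.

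For the upper bound we use
$$\bar\Phi(s-\mu)\ge e^{\mu s-\mu^2/2}\,\bar\Phi(s)\qquad(\mu\ge0). \tag{5}$$
Suppose $\epsilon>0$, and let $s=(1-\eta)\sqrt{2\log(1/\epsilon)}$, so that $\epsilon=o(\bar\Phi(s))$. Splitting the integral in (1) at $s$ or $-s$ gives
$$(1-\bar\epsilon)\lambda_k(r_i)\,\bar\Phi(s-|\mu_i|)\le\bar\Phi(s)+\epsilon.$$
By (5) and Lemma 1,
$$r_i(\xi_k-r_i/2)+|\mu_i|(s-|\mu_i|/2)\le L+o(1).$$
As $r_i$ and $\mu_i$ are bounded, $r_i+|\mu_i|\le(L+o(1))/\min\{\xi_k,s\}$. Sum over $i$ and let $\eta\to0$. If $\epsilon=0$, the same bound holds with $\mu_i=0$. ∎

### A.3 Proof of Theorem 2

**Fixed $\epsilon$.** Take a maximizer for $D_\infty(\epsilon)$, and let $B$ be the integrand of (1), normalized to have mass one. Then $B\otimes N(0,I_{d-1})$ belongs to $\mathcal P_{\epsilon,0}$ and to both classes $\mathcal P_{\bar\epsilon,\mu_ie_1}$. An honest set contains both points $\mu_ie_1$ with probability at least $1-2\alpha>\alpha$. Hence $r_\alpha(\epsilon)\ge D_\infty(\epsilon)$ for all $n$.

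Conversely, slabs have VC dimension $O(d)$. So with probability $1-\alpha$, all slabs satisfy $|P_n(E)-P(E)|\le C\sqrt\nu$. Keep those $\theta'$ for which $(1-\bar\epsilon)N_{\theta'}(E)\le P_n(E)+C\sqrt\nu$ for all slabs. This set is honest.

Given two members $\theta_1,\theta_2$, let $v$ be the unit vector along their difference, and put $\mu_i=v^\top(\theta_i-\theta)$. The three densities in (1) have affine log-ratios. So the line splits into at most three intervals, on each of which one density is largest. Summing over the corresponding slabs bounds the integral by $1+6C\sqrt\nu$. Now apply (3).

**Upper bound when $\epsilon+\nu\to0$.** Fix a small $\zeta>0$. The relative VC inequalities [BBL05, Theorem 5.1] give, with probability $1-\alpha$ and for all halfspaces,
$$|P_n(E)-P(E)|\le\zeta P(E)+\nu',\qquad \nu'=C_\zeta\,\nu\log(1/\nu).$$
Keep those $\theta'$ for which $(1-\zeta)(1-\bar\epsilon)N_{\theta'}(E)\le P_n(E)+\nu'$ for all halfspaces. This set is honest.

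Define $s$ by $\bar\Phi(s)=(\epsilon+\nu')/\zeta$, so that $s\sim\sqrt{2\log(1/(\epsilon+\nu))}$. For a member $\theta+ru$ with $\|u\|=1$, the halfspace $\{u^\top(x-\theta)>s\}$ gives
$$(1-\zeta)(1-\bar\epsilon)\bar\Phi(s-r)\le(1+3\zeta)\bar\Phi(s).$$
The left side increases with $r$. By (5), $r\le(L+O(\zeta)+o(1))/s$.

**Lower bound when $\epsilon+\nu\to0$.** If $\epsilon\ge\nu$, use $r_\alpha(\epsilon)\ge D_\infty(\epsilon)$ and Proposition 1. Otherwise it suffices to treat clean data.

For a density $A$, let $P_u^A$ have law $A$ in direction $u$ and be independently standard Gaussian on $u^\perp$. We use Lemma 2 of [DGKL26]: if $\alpha<0.05$, $A$ has mean zero and $\chi^2(A,\phi_0)\le\nu/8$, then every test between $N_0^{\otimes n}$ and the uniform mixture of the $(P_u^A)^{\otimes n}$ has total error at least $4\alpha$.

Fix $0<L'<L$ and put $r=(1-\eta)L'/\sqrt{2\log(1/\nu)}$. Define $h\ge0$ by
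$$(1+h)\phi_0=\max\{\phi_0,\ e^{-L'}\phi_r,\ e^{-L'}\phi_{-r}\},$$
and normalize this function to a density $A$. Since $h(x)\le e^{r|x|}\mathbf 1\{|x|\ge L'/r\}$,
$$\chi^2(A,\phi_0)\le\mathbb E\,h(Z)^2\le2e^{2r^2}\bar\Phi(L'/r-2r)=o(\nu).$$
The density $A$ is symmetric, and eventually $A\ge(1-\bar\epsilon)\phi_{\pm r}$. Under $P_u^A$, an honest set therefore has diameter at least $2r$ with probability at least $1-2\alpha$. By the quoted lemma, this event has probability at least $2\alpha$ under $N_0$. Let $L'\to L$ and $\eta\to0$. ∎

## Appendix B Proofs in Section 3

### B.1 Proof of Lemma 2

If $r'=0$, take $A=\phi_0$. Otherwise put $r''=r-\eta\rho_k/2$ and
$$\ell(p)=\mathbb E\,p(Z)-\lambda_k(r)^{-1}\,\mathbb E\,p(Z+r'').$$
By Lemma 1,
$$\lambda_k(r)-\lambda_k(r'')\ge\lambda_k(\eta\rho_k/2)-1\ge\eta L/2,\qquad\lambda_k(r)\le2.$$
Thus every $q\in\mathcal Q_k$ has $\ell(q^2)\ge\gamma:=\eta L/4$. Also $|\ell(xq^2)|\le2\xi_k+1\le5\sqrt k$.

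Give the polynomials of degree at most $k$ the inner product $\ell(pq)$. Define a self-adjoint operator $J$ by $\langle Jp,q\rangle=\ell(xpq)$. Then $\|J\|\le5\sqrt k/\gamma$, and $Jx^i=x^{i+1}$ for $i<k$.

Let $\sigma$ be the spectral measure of $J$ at the vector $1$. It integrates every polynomial of degree at most $2k+1$ as $\ell$ does. Hence $\sigma+\phi_{r''}/\lambda_k(r)$ is a probability measure matching $2k+1$ Gaussian moments.

Let $Y$ have this law. Let $A$ be the density of $sY+\sqrt{1-s^2}\,Z$, where $Z$ is independent of $Y$ and $s=r'/r''\le1-\eta/2$. This operation preserves the matched moments and maps $\phi_{r''}$ to $\phi_{r'}$.

An atom at $x$ becomes a distribution with
$$1+\chi^2=\sum_is^{2i}h_i(x)^2\le\frac{1.2\,e^{x^2/2}}{1-s^2},$$
and every atom has $|x|\le5\sqrt k/\gamma$. Moreover $1+\chi^2(\phi_{r'},\phi_0)\le e$. Convexity of $\chi^2$ finishes the proof. ∎

### B.2 Proof of Theorem 3

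**The instances.** Take a maximizer $(\mu_i,r_i)$ for $D_k(\epsilon)$, and let $B$ be the normalized integrand of (1). Put $P_0=B\otimes N(0,I_{d-1})$, which lies in $\mathcal P_{\epsilon,0}$. Apply Lemma 2 to $r_i$, obtaining $r_i'$ and $A_i$. For unit $u\in\mathbb R^{d-1}$, set
$$P_{i,u}=P_0+(1-\bar\epsilon)\lambda_k(r_i)\,\phi_{\mu_i}\otimes\big(P_u^{A_i}-N(0,I_{d-1})\big).$$
Since $B\ge(1-\bar\epsilon)\lambda_k(r_i)\phi_{\mu_i}$, we have $P_{i,u}\in\mathcal P_{\bar\epsilon,(\mu_i,r_i'u)}$. The points $(\mu_1,r_1'u)$ and $(\mu_2,-r_2'u)$ are at distance at least $D_k(\epsilon)-2\eta\rho_k\ge(1-\eta)D_k(\epsilon)$.

**One query.** Fix $i$. The function $g_u=dP_{i,u}/dP_0-1$ has the form
$$g_u(x_1,y)=\beta(x_1)\big((A_i/\phi_0)(u^\top y)-1\big),\qquad0\le\beta\le1.$$
The Hermite expansion of $A_i/\phi_0-1$ starts in degree at least $2k+2$, so
$$|P_0[g_ug_{u'}]|\le C_1^k\,|u^\top u'|^{2k+2}.$$

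Let $F$ be a query of order $N$. Put $c=\|P_0F\|$ and $\Delta_u=P_{i,u}F-P_0F=P_0[g_uF]$. Let $p$ be even, and let $F_l=F(X_l)$ for independent $X_l\sim P_0$. Since $P_0F^2\preceq cI$,
$$\mathbb E\big[\operatorname{tr}(F_1\cdots F_p)^2\big]\le N\,\mathbb E\operatorname{tr}(F_1\cdots F_pF_p\cdots F_1)\le N^2c^p.$$
For independent uniform $u,u'$, we have $\mathbb E(u^\top u')^{2j}\le(j/(d-1))^j$. Cauchy–Schwarz now gives
$$\begin{aligned}\mathbb E_u\operatorname{tr}\Delta_u^p&=\mathbb E\Big[\operatorname{tr}(F_1\cdots F_p)\ \mathbb E_u\prod_lg_u(X_l)\Big]\\&\le Nc^{p/2}\big(\mathbb E_{u,u'}(P_0[g_ug_{u'}])^p\big)^{1/2}\\&\le Nc^{p/2}\,C_1^{kp/2}\Big(\frac{(k+1)p}{d-1}\Big)^{(k+1)p/2}.\end{aligned}$$
Let $p$ be the least even integer above $\log(20S)$. For large enough $C$, Markov's inequality shows that $\|\Delta_u\|\le\tau\sqrt c$, except with probability $Ne^{-p}$.

On this event, $c'=\|P_{i,u}F\|$ satisfies $c\le c'+\tau\sqrt c$, so $\sqrt c\le\sqrt{c'}+\tau$. Therefore $P_0F$ is a valid answer for $P_{i,u}$.

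**The algorithm.** Let the oracle for $P_{i,u}$ answer $P_0F$ whenever this is valid, and answer exactly otherwise. Fix the random bits of the algorithm. The queries in its run on $P_0$ do not depend on $u$.

By a union bound, the runs on $P_{1,u}$ and $P_{2,-u}$ both coincide with that run, except with probability $2Se^{-p}\le0.1$ over $u$. Average over $u$ and the random bits, and use honesty. The output on $P_0$ contains both points with probability at least $0.9-2\alpha$. ∎

## Appendix C Proofs in Section 4

We use two standard facts about symmetric tensors $U,U'$ and $X\sim N_0$. First,
$$\mathbb E\langle H_i(X),U\rangle\langle H_{i'}(X),U'\rangle=\mathbf 1\{i=i'\}\langle U,U'\rangle.$$
Second, conditioning $\langle H_i(X),U\rangle$ on $\Pi_VX$ replaces $U$ by $\Pi_V^{\otimes i}U$.

### C.1 Proof of Lemma 3

**Construction.** Let $\mathrm{Sym}^j$ denote the symmetric tensors of order $j$. Let $K_i(x):\mathrm{Sym}^{m+i}\to\mathrm{Sym}^m$ be contraction against $H_i(x)$. Let $K(x)=[K_0(x),\dots,K_k(x)]$ act on $\bigoplus_{i\le k}\mathrm{Sym}^{m+i}$. Put
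$$\Pi_x=(I-xx^\top/\|x\|^2)^{\otimes m},\qquad M(x)=\mathbf 1\{0<\|x\|^2\le4d\}\,K(x)^\top\Pi_xK(x).$$

For $q=\sum_ic_ih_i$, set $\Psi(u)=\bigoplus_ic_iu^{\otimes(m+i)}$ and $W=\tilde{\mathbb E}[\Psi\Psi^\top]$. On the unit sphere, $\|\Psi(u)\|=1$ and $K(x)\Psi(u)=q(u^\top x)u^{\otimes m}$. These identities give $\operatorname{tr}W=1$ and the formula for the score. Dropping $\Pi_x$ gives its upper bound.

Hermite orthogonality gives $N_0[K^\top K]=I$. The entries of $K(x)$ are polynomials of degree at most $k$, so Lemma 1 yields $N_\theta M\preceq\lambda_k(\|\theta\|)I$.

**The norm bound.** Identify symmetric tensors with homogeneous polynomials in $u$. Distinct monomials are then orthogonal, with $\|u^\beta\|^2=\beta!/|\beta|!$. The adjoint $K_i(x)^\top$ is multiplication by
$$\langle H_i(x),u^{\otimes i}\rangle=\sum_{s\le i/2}\frac{(-1)^s\sqrt{i!}}{2^s\,s!\,(i-2s)!}\,(u^\top x)^{i-2s}\|u\|^{2s}.$$
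A polynomial $U$ in the range of $\Pi_x$ does not involve the coordinate along $x$. Hence, for $\|x\|^2\le4d$,
$$\|(u^\top x)^lU\|^2=\|x\|^{2l}\frac{l!\,m!}{(m+l)!}\|U\|^2\le l!\,(4d/m)^l\|U\|^2.$$

Next consider multiplication by $\|u\|^2$. In the rescaled norm $\|u^\beta\|_*^2=\beta!$, its adjoint is the Laplacian $\Delta$. For $U$ of degree $j$, the commutation relation gives
$$\big\|\|u\|^2U\big\|_*^2=\|\Delta U\|_*^2+(4j+2d)\|U\|_*^2.$$
By induction, the squared operator norm on degree $j$ is at most $(j+2)(2j+d)$. In the original norm, it is at most $(2j+d)/(j+1)\le4d/m$ for $j\ge m$.

Finally, $\sqrt{i!}\big/\big(2^ss!\sqrt{(i-2s)!}\big)\le\binom i{2s}^{1/2}\le2^{i/2}$. Combining these bounds,
$$\|K_i(x)^\top\Pi_x\|\le2^{i/2}\sum_{s}(4d/m)^{(i-s)/2}\le2(8d/m)^{i/2}.$$
Thus $\|M(x)\|\le\sum_{i\le k}4(8d/m)^i\le\Gamma$. ∎

### C.2 Proof of Proposition 2

The main point is that the functions found in Step 2 are bounded above by approximate martingale differences.

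**Lemma 4.** *Every function $\bar g$ formed in Step 3 satisfies $N_\theta\bar g_+\le\omega$.*

*Proof.* We work in $L^2(N_0)$. Let $F_j(x)=\tilde{\mathbb E}_jq_j(u^\top x)^2-1$, so that $g_j\le\mathbf 1_{E_j}F_j$ by Lemma 3. Write $q_j^2-1=\sum_{i=1}^{2k}c_ih_i$. Hypercontractivity gives $\sum_ic_i^2\le9^k$. Moreover,
$$F_j=\sum_ic_i\langle H_i,U_i\rangle,\qquad U_i=\tilde{\mathbb E}_ju^{\otimes i},\qquad\|U_i\|\le1.$$
In particular $\|F_j\|_2\le3^k$.

Let $U$ be a unit tensor of order $i$ whose first index lies in $V_{j+1}^\perp$, viewed as a $d\times d^{i-1}$ matrix. The Cauchy–Schwarz inequality has a sum-of-squares proof, so
$$\langle U_i,U\rangle^2\le\tilde{\mathbb E}_j\langle u^{\otimes i},U\rangle^2\le\tilde{\mathbb E}_j\|U^\top u\|^2\le1/R.$$
The last step holds because $\tilde{\mathbb E}_j[uu^\top]\preceq I/R$ on $V_{j+1}^\perp$. Summing over the $i$ indices gives $\|U_i-\Pi_{V_{j+1}}^{\otimes i}U_i\|^2\le i/R$. Hence $F_j'=\mathbb E[F_j\mid\Pi_{V_{j+1}}X]$ satisfies
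$$\|F_j-F_j'\|_2\le3^k\sqrt{2k/R}.$$

The set $E_j$ depends only on $\Pi_{V_j}X$. The function $F_j$ has mean zero and depends only on $\Pi_{V_j^\perp}X$. So the functions $\mathbf 1_{E_j}F_j'$ are martingale differences, and
$$\|\bar g_+\|_2\le\Big\|\frac1R\sum_j\mathbf 1_{E_j}F_j\Big\|_2\le3^k(1+\sqrt{2k})R^{-1/2}.$$
The lemma follows from Cauchy–Schwarz, since $\|dN_\theta/dN_0\|_2\le e^{R_0^2/2}$. ∎

**Filtering.** In Step 3 we have $P[w\bar g]>\zeta$ and $\bar g\le T$. The step therefore lowers $Pw$ by at least $\zeta/(2T)$, and it occurs at most $2T/\zeta$ times.

By Markov's inequality, (4) and Lemma 4, each occurrence lowers $P^{\rm in}w$ by at most $4\omega/\zeta$. At termination, therefore, $P^{\rm in}(1-w)\le2\zeta/T$.

**Coverage.** Write $\Pi_{V^\perp}\theta=ru$, with $r\ge0$ and $u$ a unit vector in $V^\perp$. Choose $q\in\mathcal Q'$ with $\mathbb E\,\psi(q(Z+r)^2)\ge\lambda_k(r)-\zeta$. Let $f$ be the score of $q$ and the point mass at $u$. Then
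$$0\le\psi(q(u^\top x)^2)-\psi(f(x))\le T\Big(\mathbf 1\{\|x\|^2\notin[d/2,4d]\}+\frac{2m(u^\top x)^2}{d}\Big).$$
The right side has $N_\theta$-mean at most $\zeta$ when $d/m$ is large.

Under $N_\theta$, each $E\in\mathcal E(V)$ is independent of $u^\top X$. So the stopping rule gives
$$\begin{aligned}P(E)+2\zeta&\ge P[w\mathbf 1_E\psi(f)]\\&\ge(1-\bar\epsilon)N_\theta[\mathbf 1_E\psi(f)]-3\zeta\\&\ge(1-\bar\epsilon)\lambda_k(r)N_\theta(E)-5\zeta.\end{aligned}$$
Thus $\theta$ belongs to the output.

**Diameter.** Let $\theta_1,\theta_2$ belong to the output. Choose $v$ in the net with $|v^\top(\theta_1-\theta_2)|\ge(1-\zeta)\|\Pi_V(\theta_1-\theta_2)\|$. Put $\mu_i=v^\top(\theta_i-\theta)$ and $r_i=\|\Pi_{V^\perp}\theta_i\|$. Then
$$(1-\zeta)\|\theta_1-\theta_2\|\le\sqrt{(\mu_1-\mu_2)^2+(r_1+r_2)^2}.$$

View the three densities in (1) as functions of $v^\top(x-\theta)$. As in Appendix A.3, at most three intervals determine which density is largest. Moving the two breakpoints to cell boundaries loses at most $6\zeta$ of the integral.

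On each resulting slab $E$, the selected density has mass at most $P(E)+9\zeta$. This follows from (4) for the first density, and from Step 4 for the other two. The slabs are disjoint, so the integral in (1) is at most $1+33\zeta$. Hence $(\mu_i,r_i)$ is feasible for $(\epsilon+\eta,\bar\epsilon+\eta)$. ∎

### C.3 Proof of Theorem 4

The pilot is the standard filter with breakdown point $1/2$ [HLZ20, ZJS22]. We include the argument to show that it adapts to $\epsilon$.

**Lemma 5.** *If $\nu$ is small enough in terms of $\bar\epsilon$, a polynomial-time estimator satisfies $\|\hat\theta-\theta\|\le C(\bar\epsilon)(\sqrt\epsilon+\nu^{1/4})\le R_0$ with probability $1-\alpha/2$, for every $\epsilon\le\bar\epsilon$.*

*Proof.* With this probability, three facts hold. The outlier fraction $\hat\epsilon$ is at most $\epsilon+C\sqrt\nu\le\epsilon':=(\bar\epsilon+1/2)/2$. The inlier mean is within $C\sqrt\nu$ of $\theta$. The inlier covariance is at most $2I$. Put $\sigma^2=2/(1-2\epsilon')$.

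Start with unit weights. While the weighted covariance has an eigenvalue $\lambda>\sigma^2/(1/2-\epsilon')$, let $y_i$ be the squared deviation of $X_i$ from the weighted mean along its eigenvector. Multiply each weight by $1-y_i/\max y_l$, where the maximum is over points of positive weight. Each step zeroes a weight.

We claim that the inliers never lose more weight than the outliers. While this holds, the outliers carry a share $\beta\le\hat\epsilon$ of the weight, and the weighted inlier covariance is at most $\sigma^2I$. The squared distance between the weighted inlier mean and the weighted overall mean, along the eigenvector, is at most $\beta\lambda/(1-\beta)$. So the inliers contribute at most $\sigma^2+\beta\lambda\le\lambda/2$ to the weighted mean of the $y_i$, which equals $\lambda$. This preserves the claim.

At termination, the two weighted means are within $C\sqrt{\hat\epsilon}$. The inliers have lost weight at most $\hat\epsilon n$, which moves their mean by at most $C\sqrt{\hat\epsilon}$. Return the weighted mean. ∎

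Condition on the pilot and translate it to the origin. Let $P^{\rm in}$ be the part of $P_n$ carried by the inliers.

**Lemma 6.** *If $\|\theta\|\le R_0$ and $d\ge2$, then with probability $1-\alpha/2$, the left side of (4) is at most*
$$C(\sqrt\kappa+\kappa+T\sqrt\nu),\qquad\kappa=\Gamma\lambda_k(R_0)(m+k)\log(d)/n,$$
*where $C$ is universal.*

*Proof.* Let $Y_i\sim N_\theta$ be independent, and let $\sigma_i$ be independent signs. By Lemma 3, the Rademacher average of the class of scores is at most $\mathbb E\|n^{-1}\sum_i\sigma_iM(Y_i)\|$.

The matrix Bernstein inequality [Tro15, Theorem 6.1.1] concerns a sum of independent centered symmetric matrices of order $N$, with norms at most $\Gamma$ and variance $v$. It bounds the expected norm by $\sqrt{2v\log(2N)}+\Gamma\log(2N)/3$. Here $v\le n\Gamma\lambda_k(R_0)$, so the Rademacher average is $O(\sqrt\kappa+\kappa)$.

The Rademacher average of slabs is $O(\sqrt{d/n})$. Since
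$$\mathbf 1_E\psi(f)=\big(\psi(f)-T+T\mathbf 1_E\big)_+,$$
contraction and convexity bound the Rademacher average of $\mathcal G$ by $O(\sqrt\kappa+\kappa+T\sqrt{d/n})$. Multiplying the summands by inlier indicators does not increase it. Functions in $\mathcal G$ take values in $[0,T]$, so symmetrization and the bounded differences inequality finish the proof. ∎

**Samples.** Under the assumption on $n$, Lemmas 5 and 6 give (4) with probability $1-\alpha$. Now apply Proposition 2. The algorithm solves a number of semidefinite programs depending only on $k,\bar\epsilon,\eta$, each of size $(nd^{m+k})^{O(1)}$.

**Queries.** Take $P^{\rm in}=(1-\epsilon)N_\theta$, for which (4) is immediate. By assumption, $\Gamma\tau^2$ is as small a constant as we wish. A query to $wM/\Gamma$ then estimates $P[wM]$ within $(1+\|P[wM]\|)/10$.

We first prepare the weight function. Put $K_*=\lambda_k(R_0)T/\zeta$ and start with $w=1$. While the estimate has top eigenvalue above $2K_*$, with unit eigenvector $z$, multiply $w$ by $1-z^\top M(x)z/\Gamma$.

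Each step lowers $Pw$ by at least $K_*/\Gamma$, and lowers $P^{\rm in}w$ by at most $\lambda_k(R_0)/\Gamma$. After at most $\Gamma/K_*$ steps, therefore,
$$P^{\rm in}(1-w)\le\zeta/T,\qquad\|P[wM]\|\le3K_*.$$
The second bound persists as $w$ decreases.

Now run Algorithm 1. In Step 2, the objective is a concave function of $W$, with supergradient
$$P\big[w\mathbf 1_E\mathbf 1\{\operatorname{tr}(WM)<T\}M\big].$$
This matrix has norm at most $3K_*$, so one query estimates it within $\zeta/16$. Feasible matrices $W$ are at nuclear distance at most $2$ from each other. Projected supergradient ascent thus reaches accuracy $\zeta/4$ in $O(K_*^2N/\zeta^2)$ steps.

Objective values and the numbers $P(E)$ require only scalar queries. The total size is $Cd^{O(m+k)}$, and Proposition 2 applies. ∎

### C.4 Proof of Theorem 5

Take $\zeta$ small and then $j_0$ large, in terms of $\bar\epsilon$ and $\eta$. Center at the pilot of Lemma 5. For $j_0\le j\le k$, let $q_j\in\mathcal Q_j$ attain $\xi_j$, put $T_j=e^{(2+6\zeta)j}$, and define
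$$\Lambda_j=\max_{\tilde{\mathbb E}}P_n\min\{f_{q_j,\tilde{\mathbb E}},T_j\}.$$
By solving this program to accuracy $\zeta$, accept $j$ whenever $\Lambda_j\le1+3\zeta$, and only when $\Lambda_j\le1+4\zeta$. Output the ball about the pilot whose radius is the minimum of $R_0$ and the numbers
$$s_j=\frac{L+\log\big((1+5\zeta)/(1-\zeta)^3\big)}{(1-2\zeta)\xi_j},\qquad j\text{ accepted}.$$

Apply Lemma 6 for each $j$, with degree $j$, truncation level $T_j$, and $\alpha/k$ in place of $\alpha$. With probability $1-\alpha$, Lemma 5 holds and all the deviations are at most $\omega':=\zeta/(2T_k)$.

**Coverage.** Write $\theta=ru$ with $0\le r\le R_0$ and $\|u\|=1$. The probability measure $\pi=q_j^2\phi_0$ has mean $\xi_j$. For $s\ge0$, Lemma 1 gives
$$\int e^{sz}\,d\pi=e^{s^2/2}\,\mathbb E\,q_j(Z+s)^2\le e^{s^2/2+s\xi_j}.$$
Hence $\pi(z>\xi_j+y)\le e^{-y^2/2}$ for $y\ge0$, and $\int|z-\xi_j|\,d\pi=2\int(z-\xi_j)_+\,d\pi\le\sqrt{2\pi}$, where the last $\pi$ is the numerical constant. The interval $I=\{|z-\xi_j|\le\zeta\xi_j\}$ therefore has mass at least $1-\zeta$. On $I$, Cramér's inequality gives
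$$q_j(z)^2\le1.2(j+1)e^{2(1+\zeta)^2j}\le T_j.$$

Let $f$ be the score of $q_j$ and the point mass at $u$. Independently of $u^\top X$, the orthogonal part of $X$ has squared norm in $[d/2,3d]$ with probability at least $1-\zeta$. If also $u^\top X\in I$, then $\|X\|^2\le4d$ and the damping factor is at least $1-18mk/d\ge1-\zeta$. Consequently,
$$N_\theta\min\{f,T_j\}\ge(1-\zeta)^2\int_Ie^{rz-r^2/2}\,d\pi\ge(1-\zeta)^3e^{(1-2\zeta)\xi_jr},$$
where we used $R_0\le2\zeta\xi_j$. If $j$ is accepted, then
$$1+5\zeta\ge(1-\bar\epsilon)(1-\zeta)^3e^{(1-2\zeta)\xi_jr},$$
which says that $r\le s_j$.

**Diameter.** Take $j=\min\{k,\lfloor\log(1/\epsilon)/(2+8\zeta)\rfloor\}$, which is at least $j_0$ when $C$ is large. Then $T_j\epsilon\le e^{-2\zeta j}\le\zeta/2$.

Lemma 5 gives $\|\theta\|\le C'(\bar\epsilon)e^{-j}$, so $\lambda_j(\|\theta\|)\le1+\zeta$ by Lemma 1. Lemma 3 now yields
$$\Lambda_j\le\lambda_j(\|\theta\|)+\omega'+T_j(\epsilon+\omega')\le1+3\zeta.$$
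Thus $j$ is accepted, and the diameter is at most $2s_j$. Since $\xi_j\sim2\sqrt j$, this proves the bound. ∎
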